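# Three points on a line: a short proof of Chini's theorem on translators in slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chini proved that a complete, embedded, simply connected translating soliton in a slab of $\mathbb R^3$ with entropy less than $3$ is mean convex. We give a short, elementary proof. If the mean curvature changes sign, two nodal domains of a linear function both meet a large family of lines perpendicular to the slab. Embeddedness forces a third intersection point on almost all of these lines, so the entropy is at least $3$.

## 1. Introduction

A *translator* is a smooth connected surface $\Sigma\subset\mathbb R^3$ without boundary whose mean curvature vector is $\vec H=e_3^\perp$. For a unit normal $\nu=(\nu_1,\nu_2,\nu_3)$, this reads $H=-\nu_3$. The translator is *mean convex* if $H\ge0$ for a suitable choice of $\nu$. Its *entropy* is
$$
\lambda(\Sigma)=\sup_{X_0\in\mathbb R^3,\ \tau>0}\ \frac1{4\pi\tau}\int_\Sigma e^{-|X-X_0|^2/(4\tau)}\,dA,\qquad X=(x,y,z).
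$$
A *slab* is the region between two parallel planes.

**Theorem** (Chini [3, Theorem 1]). *Let $\Sigma\subset\mathbb R^3$ be a complete, embedded, simply connected translator that is contained in a slab and has $\lambda(\Sigma)<3$. Then $\Sigma$ is mean convex.*

By [12] and [8], such a surface is a vertical plane, a possibly tilted grim reaper cylinder, or a $\Delta$-wing. The pitchforks of [9] show that the constant $3$ is sharp.

**Earlier proofs.** I know of three.

1. Chini [3] derives a curvature bound from the Schoen–Simon estimate and takes smooth limits of vertical translates of $\Sigma$. He finds planes in these limits by refining the convex hull theorem of [4], using the Omori–Yau principle and grim reaper and $\Delta$-wing barriers. He concludes with the additivity of entropy for translators and a case analysis of nodal curves.
2. Gama, Martín and Møller [5, Theorem 10.1] reprove the theorem within their structure theory of "wings". That approach uses White's compactness theorem, a formula for the entropy in terms of wings, and Morse–Radó theory.
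3. The same authors recently weakened simple connectivity to finite genus [7, Theorem (III)]. Their proof builds on [5], on [6], and on sharp decay estimates for exterior solutions. I do not reprove this extension.

**What is new.** The contribution is the proof. It uses no curvature estimate, no limit of surfaces, no comparison translator and no description of the end of $\Sigma$. A separation argument (Lemma 2) replaces the analysis of nodal curves. Three explicit test functions (Lemma 3) replace the asymptotic theory. The entropy is then estimated directly from its definition.

**Borrowed ideas.** Cutting along a vertical tangent plane and looking for three sheets at great height is Chini's strategy, inspired by Brendle [1] and Ros [11]. Lemma 1 is Radó's classical argument. Lemma 3 is related to [3, Corollary 11], [4] and [10, Appendix A], and it uses the penalization device behind the Omori–Yau principle. The facts in Section 2 are known (see [2, 3, 5]), and their proofs are included.

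**Tools.** Apart from calculus on surfaces, we use the real analyticity of solutions of analytic elliptic equations, Sard's theorem, the area formula, Fatou's lemma, and two forms of the Jordan theorem.

* **(J1)** A simple closed curve in a simply connected surface bounds a compact disc.
* **(J2)** Let $G$ be $\mathbb R^3$ or an open half-space. Let $S\subset G$ be a connected smooth embedded surface without boundary that is closed in $G$. Then $G\setminus S$ has exactly two components, and at each point of $S$ the two sides of $S$ lie in different components.

From now on $\Sigma$ satisfies the hypotheses of the Theorem, and we assume for a contradiction that **$H$ takes both signs**.

## 2. Standard preliminaries

**$\Sigma$ is properly embedded.** Let $A(r)$ be the area of the intrinsic ball of radius $r$ about $q\in\Sigma$. Since $|\vec H|\le1$, on this ball we have $\Delta|X-q|^2\ge4-2r$ and $\big|\nabla|X-q|^2\big|\le2r$. The divergence theorem and the coarea formula give $(2-r)A\le rA'$ for almost every $r$. Hence $e^rr^{-2}A(r)$ is nondecreasing, and $A(1)\ge\pi/e$.

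Since the entropy is finite, $\Sigma$ has finite area in each Euclidean ball. So no Euclidean ball contains infinitely many disjoint intrinsic unit balls. A subset of $\Sigma$ that is bounded in $\mathbb R^3$ is therefore intrinsically bounded, and by completeness it has compact closure in $\Sigma$.

**The drift Laplacian.** On $\Sigma$ put $Lu=\Delta u+\langle\nabla z,\nabla u\rangle$. At a local maximum of $u$ we have $\nabla u=0$ and $Lu\le0$. Since $\Delta X=e_3^\perp$, we have $L\langle v,X\rangle=\langle v,e_3\rangle$ for each fixed $v\in\mathbb R^3$. With the chain rule this gives
$$
\begin{gathered}
Lx=Ly=0,\qquad Lz=1,\qquad L(e^{-z})=-\nu_3^2e^{-z}\le0,\\
L(x^2)=2(1-\nu_1^2),\qquad L(y^2)=2(1-\nu_2^2).
\end{gathered}\tag{1}
$$

**The slab is vertical.** Let $n$ be a unit normal of the slab with $n_3\ge0$, and put $\rho=\sqrt{1+|X|^2}$. Then $L\rho\le L(\rho^2)/(2\rho)=(2+z)/\rho\le3$. For each $\varepsilon>0$ the function $\langle n,X\rangle-\varepsilon\rho$ attains a maximum on $\Sigma$, so $n_3\le3\varepsilon$. Thus $n_3=0$. After a rotation about the $z$-axis,
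$$
\Sigma\subset\{|x|\le w\}\quad\text{for some }w>0 .
$$

**Horizontal linear functions have only saddles.** Let $\ell=\alpha x+\beta y$ with $(\alpha,\beta)\ne(0,0)$, and let $q$ be a critical point of $\ell|_\Sigma$. The surface $\Sigma$ is real analytic and connected, and it does not lie in a vertical plane because $H\not\equiv0$. So $\ell$ is not constant near $q$.

Write $\Sigma$ near $q$ as a graph over $T_q\Sigma$. In these coordinates the principal part of $L$ at $q$ is the Euclidean Laplacian. Since $L\ell=0$, the lowest-order Taylor term of $\ell-\ell(q)$ is harmonic. In suitable polar coordinates,
$$
\ell-\ell(q)=c\,r^m\cos m\theta+O(r^{m+1}),\qquad |\nabla\ell|=cm\,r^{m-1}+O(r^m),\tag{2}
$$
with $c>0$ and $m\ge2$. In particular, $\ell|_\Sigma$ has isolated critical points and no local extrema.

## 3. Two nodal domains force a third point

Let $W$ be the component of $\mathbb R^3\setminus\Sigma$ that contains $\{x<-w\}$. By (J2) we may **choose $\nu$ to point into $W$**.

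The set $\{\nu=\pm e_1\}$ of critical points of $x|_\Sigma$ is closed and discrete. Its complement in $\Sigma$ is therefore connected, and $H$ takes both signs there. So there is a point $p$ with $\nu_3(p)=0$ and $\nu_2(p)\ne0$.

Translate $p$ to the origin, enlarging $w$. After reflecting in the plane $\{y=0\}$ if necessary, we have $\nu_2(p)>0$. Put
$$
f=\frac{\langle\nu(p),X\rangle}{\nu_2(p)}=y+ax,\qquad G=\{f>0\}\subset\mathbb R^3,\qquad s_0=|a|w .
$$
Then $\partial G=T_p\Sigma$, and $\nu(p)$ points into $G$. On $\Sigma$ we have
$$
|f-y|\le s_0.\tag{3}
$$

**Lemma 1.** *There are two distinct components $\Omega_1,\Omega_2$ of $\Sigma\cap G$ whose closures contain $p$.*

*Proof.* Apply (2) to $f$ at $p$. For small $r_0$, the function $f$ has sign $(-1)^k$ on the arc
$$
\sigma_k=\{\theta=k\pi/m,\ 0<r\le r_0\},\qquad k=0,1,2,3 .
$$
Suppose that $\sigma_0$ and $\sigma_2$ lie in the same component $\Omega$ of $\Sigma\cap G$. Then $\Omega\cup\{p\}$ contains a simple closed curve that coincides near $p$ with $\sigma_0\cup\{p\}\cup\sigma_2$. By (J1) this curve bounds a compact disc in $\Sigma$.

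Near $p$ the arcs $\sigma_1$ and $\sigma_3$ lie on opposite sides of the curve, so the disc contains points where $f<0$. Since $f\ge0$ on its boundary, $f$ has an interior minimum. This contradicts (2). ∎

**Lemma 2.** *A line parallel to $e_1$ that is transverse to $\Sigma$ and meets both $\Omega_1$ and $\Omega_2$ meets $\Sigma$ in at least three points.*

*Proof.* For $q\in\Sigma\cap G$, let $U(q)$ be the component of $G\setminus\Sigma$ into which $\nu(q)$ points. This is locally constant in $q$, hence constant on each $\Omega_i$. We first show that the two constants agree.

Take a small cylinder $\{\xi+h\nu(p):\xi\in D,\ |h|<\delta\}$, where $D\subset\partial G$ is a disc about $p$, in which $\Sigma$ is a graph $h=\varphi(\xi)$ with $|\varphi|<\delta$. The set
$$
V=\{\xi+h\nu(p):\ \xi\in D,\ \max(0,\varphi(\xi))<h<\delta\}
$$
is a connected subset of $G\setminus\Sigma$. At every point of $\Sigma\cap G$ in the cylinder, $\nu$ points into $V$. Both $\Omega_1$ and $\Omega_2$ meet the cylinder. Hence $U(q)$ is one and the same component $U$ for all $q\in\Omega_1\cup\Omega_2$.

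Now suppose that the line meets $\Sigma$ only at $q_1\in\Omega_1$ and $q_2\in\Omega_2$. Coming from $x=-\infty$, it starts in $W$, leaves $W$ at one of these points, and re-enters $W$ at the other. Extend the segment $[q_1,q_2]$ slightly at both ends to a segment $I\subset G$. Both endpoints of $I$ lie in $W$, that is, on the side to which $\nu$ points. So both lie in $U$, which is a connected subset of $G\setminus\Omega_1$.

But $I$ crosses $\Omega_1$ exactly once, and transversally. By (J2), applied to $\Omega_1\subset G$, its endpoints lie in different components of $G\setminus\Omega_1$. This is a contradiction. ∎

## 4. Each nodal domain meets the high lines

Closures and boundaries in this section are taken in $\Sigma$. Properness gives the following maximum principle.

> **(MP)** Let $M\subset\Sigma$ be open and nonempty, and let $u$ be smooth on $\Sigma$. Suppose that $u\to-\infty$ as $|X|\to\infty$ in $\overline M$, and that $Lu>0$ at every critical point of $u$ in $M$. Then $u$ attains its maximum over $\overline M$ at a point of $\partial M$.

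Indeed, the maximum is attained, and it cannot be attained in $M$.

**Lemma 3.** *Let $\Omega$ be a component of $\Sigma\cap G$, and let $s>s_0$ be a regular value of $y|_\Sigma$. Then $\Omega$ meets the line $\{y=s,\ z=t\}$ for all sufficiently large $t$.*

*Proof.* Put $\Gamma=\Omega\cap\{y=s\}$ and $M=\Omega\cap\{y>s\}$. We have $f=0$ on $\partial\Omega$, so $|y|\le s_0<s$ there by (3). Hence $\Gamma$ is closed and $\partial M\subset\Gamma$.

We claim that $z$ is unbounded above on $\Gamma$. Suppose not; this includes the case $\Gamma=\emptyset$. After a vertical translation, which changes neither $f$ nor the slab, we have $z\le0$ on $\Gamma$. We apply (MP) three times, using (1), with $0<\varepsilon<1$.

*Step 1: $M$ is nonempty.* Otherwise $|y|\le s$ on $\overline\Omega$, by (3). Then
$$
u=f+\varepsilon\,(x^2+y^2-z-e^{-z})
$$
tends to $-\infty$ at infinity in $\overline\Omega$. Since $L(x^2+y^2)\ge2$, we have $Lu\ge\varepsilon$. Since $z+e^{-z}>0$, we have $u\le\varepsilon(w^2+s^2)$ on $\partial\Omega$, and hence on $\Omega$. Letting $\varepsilon\to0$ gives $f\le0$ on $\Omega$, which is false.

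*Step 2: $z\le0$ on $M$.* The function
$$
u=-e^{-z}+\varepsilon\left(x^2-2w(y-s)-\tfrac12z\right)
$$
tends to $-\infty$ at infinity in $\overline M$. At a critical point of $u|_\Sigma$, the normal $\nu$ is parallel to the Euclidean gradient $(2\varepsilon x,\,-2\varepsilon w,\,e^{-z}-\varepsilon/2)$. Since $|x|\le w$, this gives $\nu_1^2\le\nu_2^2$, so $\nu_1^2\le\frac12$. At such a point
$$
Lu\ge\varepsilon\left(2(1-\nu_1^2)-\tfrac12\right)\ge\tfrac12\varepsilon .
$$
On $\partial M$ we have $y=s$ and $z\le0$. Using $e^{-z}\ge1-z$, we get there
$$
u\le-1+(1-\tfrac12\varepsilon)z+\varepsilon w^2\le-1+\varepsilon w^2 .
$$
So $u\le-1+\varepsilon w^2$ on $M$. Letting $\varepsilon\to0$ gives $e^{-z}\ge1$ on $M$.

*Step 3: a contradiction.* By Step 2, the function
$$
u=(y-s)+\varepsilon\left(3z-(y-s)^2\right)
$$
tends to $-\infty$ at infinity in $\overline M$. It satisfies $Lu\ge\varepsilon$, and $u\le0$ on $\partial M$. So $u\le0$ on $M$. Letting $\varepsilon\to0$ gives $y\le s$ on the nonempty set $M$, which is false. This proves the claim.

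Since $s$ is a regular value, $\Gamma$ is a properly embedded $1$-manifold. It has no closed curve, because such a curve would bound a disc in $\Sigma$ on which $y$ has an interior extremum, contrary to (2). As $x$ and $y$ are bounded on $\Gamma$, the function $z$ maps each component of $\Gamma$ onto an unbounded interval. By the claim, the union of these intervals is unbounded above. It therefore contains a half-line $[t_0,\infty)$. ∎

## 5. Proof of the Theorem

Let $\Pi(x,y,z)=(y,z)$, and let $E=\Pi(\Omega_1)\cap\Pi(\Omega_2)$. This is a $\sigma$-compact subset of $\mathbb R^2$, hence measurable. By Sard's theorem, almost every line parallel to $e_1$ is transverse to $\Sigma$. So by Lemma 2, almost every point of $E$ has at least three preimages in $\Sigma$.

The Jacobian of $\Pi|_\Sigma$ is $|\nu_1|\le1$, and $x^2\le w^2$ on $\Sigma$. Take $X_0=(0,Y,T)$ in the definition of entropy. The area formula gives
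$$
\lambda(\Sigma)\ \ge\ \frac{3\,e^{-w^2/(4\tau)}}{4\pi\tau}\iint_{\mathbb R^2}\mathbf 1_E(s,t+T)\,e^{-((s-Y)^2+t^2)/(4\tau)}\,ds\,dt
$$
for all $Y,T\in\mathbb R$ and $\tau>0$.

By Sard's theorem and Lemma 3, for almost every $s>s_0$ and every $t$ we have $\mathbf 1_E(s,t+T)\to1$ as $T\to\infty$. Fatou's lemma yields
$$
\lambda(\Sigma)\ \ge\ \frac{3\,e^{-w^2/(4\tau)}}{\sqrt{4\pi\tau}}\int_{s_0}^\infty e^{-(s-Y)^2/(4\tau)}\,ds .
$$
Letting $Y\to\infty$ and then $\tau\to\infty$ gives $\lambda(\Sigma)\ge3$, contrary to the hypothesis. Hence $H$ does not change sign, and $\Sigma$ is mean convex. ∎

## References

1. S. Brendle, *Embedded self-similar shrinkers of genus 0*, Ann. of Math. 183 (2016), 715–728.
2. L.-F. Cheung and P.-F. Leung, *The mean curvature and volume growth of complete noncompact submanifolds*, Differential Geom. Appl. 8 (1998), 251–256.
3. F. Chini, *Simply connected translating solitons contained in slabs*, Geom. Flows 5 (2020), 102–120; arXiv:1912.12426.
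4. F. Chini and N. M. Møller, *Bi-halfspace and convex hull theorems for translating solitons*, Int. Math. Res. Not., doi:10.1093/imrn/rnz183; arXiv:1809.01069.
5. E. S. Gama, F. Martín and N. M. Møller, *Finite entropy translating solitons in slabs*, arXiv:2209.01640.
6. E. S. Gama, F. Martín and N. M. Møller, *Uniqueness of tangent planes and (non-)removable singularities at infinity for collapsed translators*, arXiv:2509.11473.
7. E. S. Gama, F. Martín and N. M. Møller, *Collapsed translating solitons with planar wings*, arXiv:2610.31669.
8. D. Hoffman, T. Ilmanen, F. Martín and B. White, *Graphical translators for mean curvature flow*, Calc. Var. Partial Differential Equations 58 (2019), 117.
9. D. Hoffman, F. Martín and B. White, *Scherk-like translators for mean curvature flow*, arXiv:1903.04617.
10. D. Hoffman, F. Martín and B. White, *Translating annuli for mean curvature flow*, arXiv:2308.02210.
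11. A. Ros, *A two-piece property for compact minimal surfaces in a three-sphere*, Indiana Univ. Math. J. 44 (1995), 841–849.
12. J. Spruck and L. Xiao, *Complete translating solitons to the mean curvature flow in $\mathbb R^3$ with nonnegative mean curvature*, arXiv:1703.01003.
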